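# Lifting metrics along submersions of Lie groupoids, and a sharp Ehresmann theorem for stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo and Fernandes proved that split fibrations between proper Lie groupoids can be made Riemannian, and that fibrations between proper groupoids are linearizable. We prove that along any submersion with proper domain, every simplicial metric and every linearization of the base can be lifted. We then replace the properness hypothesis in their stacky Ehresmann theorem by a necessary and sufficient condition. As a consequence we prove the conjecture of del Hoyo and de Melo that every invariantly linearizable proper groupoid has a complete 2-metric. We also determine which metrics on the objects of a proper groupoid extend to the nerve, and show that a 0-metric need not extend even when the groupoid is compact.

## 1. Introduction

Manifolds are Hausdorff and second countable. Throughout, $\phi:(H\rightrightarrows N)\to(G\rightrightarrows M)$ is a morphism of Lie groupoids. It is a *submersion* if it is a submersion on arrows; surjectivity is not required. It is a *fibration* if $N\to M$ and $(\phi,s):H\to G\times_MN$ are surjective submersions.

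### 1.1 Definitions

**Metrics.** Let $G_n$ be the manifold of $n$-simplices $(g_{ij}:x_j\to x_i)_{0\le i,j\le n}$, where $g_{ij}g_{jk}=g_{ik}$. Each injection $\theta:\{0,\dots,m\}\to\{0,\dots,n\}$ induces a map $\theta^*:G_n\to G_m$. A *simplicial metric* is a sequence of Riemannian metrics on the $G_n$ making every $\theta^*$ a Riemannian submersion. For $k\ge1$, the same data for $n\le k$ is a *$k$-metric* in the sense of [dHF1]. Such a metric on $H$ *lifts* one on $G$ if the maps $H_n\to G_n$ are Riemannian submersions.

Write $\nu_x$ for the normal space at $x$ to the orbit through $x$. An arrow $g$ acts on normal spaces by $g\cdot[ds\,\xi]=[dt\,\xi]$ for $\xi\in T_gG$. A *0-metric* is a metric on $M$ for which this action is isometric. A 1-metric induces a 0-metric [dHF1].

A *chain* is a finite sequence of smooth paths in $M$, each starting in the orbit where the previous one ends. For a 0-metric on a proper groupoid, the infimum of the lengths of chains is a distance $d$ on $M/G$, possibly taking the value $\infty$. The metric is *transversely complete* if $d$ is complete. For 2-metrics this is equivalent to geodesic completeness of the stack $[M/G]$ [dHdM1].

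**Linearizations.** Let $S\subset M$ be a saturated embedded submanifold. The *linear model* $L=\nu(G|_S)\rightrightarrows\nu(S)$ is the action groupoid of $G|_S$ on the normal bundle $\nu(S)$. A *weak linearization* is an isomorphism $\alpha$ from an open subgroupoid of $L$ to an open subgroupoid of $G$, both containing $G|_S$, which is the identity on $G|_S$. It is a *linearization* if it has the form $L|_U\to G|_V$ with $U,V$ open. It is *invariant* if moreover $U$ and $V$ are saturated.

If $\phi$ is a submersion and $T=\phi^{-1}(S)$, the linear model of $H$ around $T$ is
$$\tilde L=H|_T\times_{G|_S}L .$$
The normal derivative $\phi':\tilde L\to L$ of $\phi$ is the second projection.

Following [dHF2, §6.4], a *stacky tube linearization* of a fibration $\phi$ around $S$ consists of open neighbourhoods $U\subset\nu(S)$ and $V\subset M$ of $S$, together with Morita equivalences
$$\alpha:L|_U\simeq G|_V,\qquad \tilde\alpha:\tilde L|_{\phi'^{-1}(U)}\simeq H|_{\phi^{-1}(V)} .$$
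These must restrict to the identities of the stacks over $S$ and $T$, and satisfy $\phi\tilde\alpha\cong\alpha\phi'$. Since $\phi$ and $\phi'$ are fibrations, $U$ and $V$ may be replaced by their saturations. For a submersion of manifolds and $S$ a point, this is a local trivialization.

### 1.2 Previous results

Del Hoyo and Fernandes [dHF1] proved that a proper groupoid has a 2-metric and is linearizable around every saturated embedded submanifold. Their construction also gives simplicial metrics; see [PTW]. In [dHF2] they proved the following relative results, for $H$ and $G$ both proper.

1. A *split* fibration is a Riemannian submersion for *some* pair of 2-metrics (§3.2). They leave open whether splitness is necessary (§4.2).
2. For a fibration there is *some* pair of linearizations with $\phi\tilde\alpha=\alpha\phi'$ (§4.2).
3. A *proper* fibration has stacky tube linearizations (§6.4).

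For maps that are not proper, the following is known.

- A surjective submersion of manifolds is locally trivial if and only if it is Riemannian for some complete metric on its domain (Hermann [Her], del Hoyo [dH]).
- A source-proper family of groupoids over a manifold is locally trivial if and only if it has a complete multiplicative connection (Lau and Mărcuț [LM]). They also show that multiplicative connections need not exist for general fibrations of proper groupoids.
- Del Hoyo and de Melo [dHdM2] proved two statements about a proper groupoid. If it has a 2-metric that is complete on $M$, it is invariantly linearizable around every orbit. If it is invariantly linearizable around every orbit, it has a complete 0-metric. They conjectured the converse of the first statement and proved it for regular groupoids, where every 0-metric extends to a 2-metric. The problem of characterizing invariant linearizability comes from [CS].

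### 1.3 New results

**Theorem A.** *Let $\phi:H\to G$ be a submersion with $H$ proper and $G$ arbitrary. Every simplicial metric on $G$ lifts to a simplicial metric on $H$. For $k\geq1$, every $k$-metric induced by a $(k+1)$-metric lifts to a $k$-metric.*

In particular, a morphism of proper groupoids can be made Riemannian if and only if it is a submersion, so splitness is not necessary. The loss of one degree cannot be avoided for $k=2$ (Example 7.3).

**Theorem B.** *Let $\phi:H\to G$ be a submersion with $H$ proper and $G$ arbitrary. For every weak linearization $\alpha$ of $G$ around $S$ there is a linearization $\tilde\alpha:\tilde L|_{\tilde U}\to H|_{\tilde V}$ around $T$ with $\phi\tilde\alpha=\alpha\phi'$. If $N\to M$ is proper, one can take $\tilde U=\phi'^{-1}(U')$ and $\tilde V=\phi^{-1}(\alpha(U'))$ for some open $U'\supset S$.*

Call $\phi$ *tame* if every orbit of $G$ has a saturated open neighbourhood $V$, an $H$-invariant smooth function $f:\phi^{-1}(V)\to[0,\infty)$, and an unbounded open set $R\subset(0,\infty)$ such that:

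- **(T1)** the map $(\phi,f):\phi^{-1}(V)/H\to (V/G)\times\mathbb R$ is proper;
- **(T2)** the map $(\phi,f):\phi^{-1}(V)\to M\times\mathbb R$ is a submersion on $f^{-1}(R)$.

**Theorem C (sharp stacky Ehresmann theorem).** *For a fibration $\phi:H\to G$ of proper groupoids, the following are equivalent.*

- (a) *$\phi$ has a stacky tube linearization around every orbit.*
- (b) *$\phi$ has one around every saturated embedded submanifold.*
- (c) *Every transversely complete simplicial metric on $G$ lifts to a transversely complete simplicial metric on $H$.*
- (d) *There are 0-metrics on $H$ and $G$, the first transversely complete, for which all the linear maps $\nu_x\to\nu_{\phi(x)}$ are Riemannian submersions.*
- (e) *$\phi$ is tame.*

Every surjective submersion of separated stacks is presented by such a fibration [dHF2, §6.2]. Taking $f=0$ shows that the conditions hold whenever the map of orbit spaces $N/H\to M/G$ is proper. This contains result 3 above. Unlike the theorem of [LM], Theorem C concerns triviality up to Morita equivalence.

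**Theorem D (the del Hoyo–de Melo conjecture).** *For a proper groupoid $G$, the following are equivalent.*

1. *$G$ is invariantly linearizable around every orbit.*
2. *$G$ has a 0-metric that is complete on $M$.*
3. *$G$ has a 2-metric that is complete on $M$.*
4. *$G$ has a simplicial metric that is complete on every $G_n$.*

The method used in the regular case cannot work in general. Section 7 gives a criterion for a 0-metric to extend, and a 0-metric on $SU(2)\ltimes S^4$ that extends to no 1-metric.

**Sources of the methods.** Theorem A adapts the gauge trick of [dHF1]. The new point is to feed the base metric of degree $n+1$ into degree $n$, so that only $H$ is averaged over. Deforming to the linear model and averaging vector fields comes from [CS, CMS]; see also [Me]. Obtaining completeness from disjoint shells is del Hoyo's idea [dH], used also in [dHdM2, LM]. Our broken trajectories are a concrete form of the flows on stacks studied in [Hep].

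## 2. Preliminaries

We use the following standard facts about a proper groupoid $G$ [C, CS, PPT].

- There are smoothly varying, left-invariant probability densities $\mu^x$ on the fibres $t^{-1}(x)$, with $t$ proper on their support.
- The space $M/G$ is locally compact, Hausdorff and second countable, and $M\to M/G$ is open.
- Saturated open covers have invariant smooth partitions of unity. Hence there is an invariant smooth function $M\to[0,\infty)$ that is proper on $M/G$.

We represent a metric by its *cometric*, the dual positive definite section of $S^2T$. A submersion is Riemannian exactly when it relates the cometrics. This condition is preserved by pointwise convex combinations of cometrics on the domain.

**Lemma 2.1.** *If $\phi$ is a submersion, then $N\to M$ is a submersion, $d\phi$ maps tangent spaces of orbits onto tangent spaces of orbits, and*
$$(d\phi,ds):T_hH\longrightarrow T_{\phi(h)}G\times_{TM}T_{s(h)}N \tag{1}$$
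*is onto for every $h\in H$.*

*Proof.* At a unit, $d\phi$ respects the splitting $TH=TN\oplus\ker ds$, so it is onto on both summands. By right translation it maps $\ker ds_h$ onto $\ker ds_{\phi(h)}$ for every $h$. Applying $dt$ gives the statement on orbits. To hit $(\xi,y)$ in (1), take any vector with source $y$ and correct it by an element of $\ker ds_h$. ∎

### Averaging

Let
$$E_n(G)=\{(g_0,\dots,g_n):s(g_0)=\dots=s(g_n)\}.$$
Regarding the common source as an extra vertex identifies $E_n(G)$ with $G_{n+1}$. Forgetting this vertex is the submersion
$$\pi:E_n(G)\to G_n,\qquad (g_i)\mapsto(g_ig_j^{-1}).$$
For $n=0$ it is $t$. Injections $\theta$ act on the $E_n(G)$ by deleting and permuting entries, and this action commutes with $\pi$. Call a sequence of contravariant tensor fields on the $E_n(G)$, or on the $G_n$, *coherent* if its terms are related by all the maps $\theta^*$.

Suppose $G$ is proper, and let $\sigma\in G_n$ have vertices $x_i$. The entry $g_i$ identifies $\pi^{-1}(\sigma)$ with $t^{-1}(x_i)$. By left invariance, the resulting probability measure $\mu^\sigma$ on $\pi^{-1}(\sigma)$ does not depend on $i$. For a contravariant tensor field $p$ on $E_n(G)$, define a smooth tensor field on $G_n$ by
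$$\bar p(\sigma)=\int_{\pi^{-1}(\sigma)}\pi_*\big(p(e)\big)\,d\mu^\sigma(e).$$

**Lemma 2.2.** *Averaging takes cometrics to cometrics and coherent sequences to coherent sequences. If $F:G_n\to X$ is smooth and $p$ is $F\pi$-related to a tensor field $q$ on $X$, then $\bar p$ is $F$-related to $q$.*

*Proof.* Since $\pi$ is a submersion, $\pi_*$ preserves positive definiteness. Each $\theta^*$ restricts to a measure-preserving bijection $\pi^{-1}(\sigma)\to\pi^{-1}(\theta^*\sigma)$, which gives coherence. In the last statement, applying $F_*$ turns the integrand into the constant $q(F(\sigma))$. ∎

The next lemma is the gauge trick of [dHF1].

**Lemma 2.3.** *Let $G$ be proper. Suppose a metric on the manifold $G$ makes $s$ and $t$ Riemannian submersions onto $(M,\eta')$ and $(M,\eta)$ respectively. Then $\eta$ is the degree 0 term of a simplicial metric.*

*Proof.* The orthogonal splitting $TG=s^*TM\oplus\ker ds$ gives
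$$T_{(g_i)}E_n(G)=T_{s(g_0)}M\oplus\bigoplus_i\ker ds_{g_i}.$$
The orthogonal sum cometrics are coherent, and the one on $E_0(G)=G$ is the given one. Apply Lemma 2.2, with $F=\mathrm{id}_M$ for the degree 0 term. ∎

### The distance on the orbit space

For a 0-metric, let $\|w\|$ be the norm of the class of $w\in T_xM$ in $\nu_x$. Then $\|ds\,\xi\|=\|dt\,\xi\|$ for all $\xi\in TG$. The function $\|\cdot\|$ is a seminorm on each fibre. It is upper semicontinuous on $TM$, since it is the infimum of the functions $|w+\rho(a)|$, where $a$ runs over the sections of the Lie algebroid and $\rho$ is the anchor.

The following facts are essentially in [PPT, dHdM1]. We prove them because we need them for arbitrary 0-metrics.

**Lemma 2.4.** *Let $G$ be proper, with a 0-metric. Then $d$ is a distance inducing the quotient topology on $M/G$. A smooth curve $\gamma$ in $M$ with $\|\dot\gamma\|<B$ projects to a $B$-Lipschitz curve in $M/G$.*

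*Proof.* The projection $M\to(M/G,d)$ is 1-Lipschitz. Conversely, let $W\subset M/G$ be an open neighbourhood of a point $m$. Take an invariant smooth function $u$ with $u(m)=1$ and compact support in $W$. The function $|du|$ is continuous and invariant, hence bounded. So $u$ is $d$-Lipschitz, and $W$ contains a ball about $m$.

For the second claim, fix a time $\tau$. Choose a tangent vector $\xi$ at the unit $1_{\gamma(\tau)}$ with $ds\,\xi=\dot\gamma(\tau)$ and $|dt\,\xi|<B$. Near $\tau$, lift $\gamma$ through $s$ to a curve $k$ with $\dot k(\tau)=\xi$. Then $t\circ k$ has the same projection as $\gamma$, and has speed less than $B$ near $\tau$. ∎

## 3. Proof of Theorem A

Choose a splitting $\ell:\phi^*TM\to TN$ of $d\phi$, and put $\mathcal V_x=\ker d_x\phi\subset T_xN$. By Lemma 2.1, the maps (1) form a surjection of vector bundles over $H$. Let $\mathcal W$ be its kernel and $\Lambda$ a smooth linear right inverse. Choose fibre metrics on $\mathcal V$ and $\mathcal W$.

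For $e=(h_0,\dots,h_n)\in E_n(H)$ with common source $x$, define
$$T_{\phi(e)}E_n(G)\oplus \mathcal V_x\oplus\bigoplus_{i=0}^n\mathcal W_{h_i}\longrightarrow T_eE_n(H) \tag{2}$$
by
$$\big((\xi_i),v,(w_i)\big)\longmapsto\Big(\Lambda_{h_i}\big(\xi_i,\ \ell(ds\,\xi_i)+v\big)+w_i\Big)_{i}.$$
The vector $ds\,\xi_i$ does not depend on $i$, so the right side is tangent to $E_n(H)$. The map (2) is an isomorphism: from a tangent vector one recovers $(\xi_i)$ by applying $d\phi$, then $v$ by applying $ds$, and then the $w_i$.

In the decomposition (2), $d\phi$ is the first projection. The map $d\theta^*$ acts as $d\theta^*$ on the first summand and as the identity on $\mathcal V_x$, and it deletes and permutes the summands $\mathcal W_{h_i}$.

Let $(q_n)$ be the cometrics of the given simplicial metric. Put $q_{n+1}$ on $E_n(G)=G_{n+1}$, and let $p_n$ be the cometric on $E_n(H)$ making (2) an orthogonal sum. By the previous paragraph, $(p_n)$ is coherent and $p_n$ is $\phi$-related to $q_{n+1}$.

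Now $q_{n+1}$ is $\pi$-related to $q_n$, and $\pi\phi=\phi\pi$. Hence $p_n$ is $\phi\pi$-related to $q_n$. Lemma 2.2, applied to the proper groupoid $H$, shows that $(\bar p_n)$ is a simplicial metric lifting $(q_n)$.

The construction in degree $n$ uses only $q_{n+1}$, which gives the statement on $k$-metrics. ∎

## 4. Proof of Theorem B

**The deformation groupoid.** In a proper groupoid, an open subgroupoid containing $H|_T$ contains $H|_{N'}$ for some open $N'\supset T$ [dHF1, Lemma 5.3]. Choose $N'$ so that $\phi(H|_{N'})$ lies in the image of $\alpha$. If that image is $G|_V$, take $N'=\phi^{-1}(V)$.

The morphism $\psi=\alpha^{-1}\phi:H|_{N'}\to L$ is a submersion. Regard $\mathbb R$ as a unit groupoid, so that scalar multiplication $L\times\mathbb R\to L$ is a morphism. Form the fibre product
$$D=\{(g,\lambda,h)\in L\times\mathbb R\times H|_{N'}:\ \psi(h)=\lambda g\},$$
whose objects are $D_0=\{(v,\lambda,x):\psi(x)=\lambda v\}$. These are manifolds, and Lemma 2.1 for $\psi$ shows that the source map is a submersion. So $D$ is a Lie groupoid. The projection $P:D\to L\times\mathbb R$ is a base change of $\psi$, hence a submersion.

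Since $L=G|_S\times_S\nu(S)$, an arrow of $D$ is the same as an object $(v,\lambda,x)$ together with an arrow $h\in H|_{N'}$ with source $x$. Indeed, $g$ must be $(0\cdot\psi(h),v)$. Thus $D$ is an action groupoid of the proper groupoid $H|_{N'}$, and so it is proper.

Let $D^\lambda$ be the fibre of $D$ over $\lambda$. Then
$$D^0=\tilde L,\qquad D^1\cong H|_{N'},\qquad C:=P^{-1}(G|_S\times\mathbb R)\cong H|_T\times\mathbb R .$$
Here $C$ is the restriction of $D$ to the closed saturated submanifold $\{v=0\}$.

**A multiplicative vector field.** Put $w(v,\lambda)=\frac{d}{d\lambda}\alpha(\lambda v)\in TM$. A lift of $\partial_\lambda$ to $D_0$ has the form $Y_0=(0,1,y)$ with $d\phi(y)=w$. Call it *admissible* if $y=0$ where $v=0$. For example, $y=\ell(w)$ is admissible, with $\ell$ as in Section 3.

Fix an admissible $Y_0$. By Lemma 2.1 for $P$, the equations $dP(Y)=\partial_\lambda$ and $ds(Y)=Y_0$ define an affine subbundle of $TD$. Over the closed submanifold $C$ it has the section $\partial_\lambda$. Extend this to a global section $Y$.

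The vector fields $(Y,\dots,Y)$ on the $E_n(D)$ are coherent. Let $Z_n$ be their averages. Coherence in degrees at most 2 says that $Z=Z_1$ is multiplicative, with base field
$$Z_0(p)=\int_{t^{-1}(p)}dt\big(Y(k)\big)\,d\mu^p(k). \tag{3}$$
Since $\partial_\lambda$ is multiplicative on $L\times\mathbb R$, Lemma 2.2 shows that $Z$ is $P$-related to $\partial_\lambda$. Since $C$ is saturated and $Y|_C=\partial_\lambda$ is multiplicative, $Z=\partial_\lambda$ on $C$.

The flow of $Z$ therefore preserves products and the component $g\in L$. It also has the following property.

**(F)** *The integral curve of an arrow exists on any compact time interval on which those of its source and target exist.*

Indeed, properness of $D$ confines the curve to a compact set.

**The linearization.** Let $\tilde U$ be the open set of objects of $D^0$ whose integral curves exist up to time 1, and let $\tilde V\subset N'$ be the open set of their endpoints. Both contain $T$. By (F), the time 1 flow is an isomorphism $\tilde\alpha:\tilde L|_{\tilde U}\to H|_{\tilde V}$. It is the identity on $H|_T$. It preserves $g$, which means that $\phi\tilde\alpha=\alpha\phi'$.

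Suppose now that $N\to M$ is proper, hence closed. Let $U'$ be the set of $v$ such that the segment $[0,1]v$ lies in the domain of $\alpha$ and $\alpha([0,1]v)$ misses $\phi(N\setminus N')$. This set is open and contains $S$. For $v\in U'$, the part of $D_0$ over $\{v\}\times[0,1]$ is compact. So integral curves over $v$ exist on the whole interval, both forwards from 0 and backwards from 1. Hence $\tilde\alpha$ is defined on $\phi'^{-1}(U')$ and maps it onto $\phi^{-1}(\alpha(U'))$. ∎

## 5. Proof of Theorem C

Orbits of proper groupoids are embedded, so (b) implies (a). We prove (a) ⇒ (e) ⇒ (c) ⇒ (d) ⇒ (b).

### (a) ⇒ (e)

By Lemma 2.1, (T2) is equivalent to surjectivity of $\nu_x\to\nu_{\phi(x)}\oplus\mathbb R$ at the points of $f^{-1}(R)$. Morita equivalences identify orbit spaces, invariant smooth functions and normal spaces, compatibly with maps. Also, (T1) and (T2) survive restriction to a saturated open subset of $V$. So it suffices to verify them for $\phi':\tilde L\to L$, where $S$ is an orbit and $V=\nu(S)$.

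Choose an invariant smooth function $f_T:T\to[0,\infty)$ that is proper on $T/H$. Its set of critical values is closed by properness, and null by Sard's theorem. Let $R$ be its set of positive regular values. On $\nu(T)=T\times_S\nu(S)$, put $f(x,v)=f_T(x)$.

At a regular point of $f_T$, the map $(\phi,f_T):T\to S\times\mathbb R$ is a submersion, because the tangent space of the $H$-orbit already maps onto $TS\oplus0$. The map $(\phi',f)$ is a base change of $(\phi,f_T)$. This proves (T2).

For (T1), use an invariant fibre norm on $\nu(S)$, which any 0-metric on $G$ provides. The preimage of a compact set is closed, and on it $f\le c$ and $|v|\le c$ for some constant $c$. Choose a compact set $T_c\subset T$ meeting every orbit in $\{f_T\le c\}$. Then the preimage lies in the image of the compact set $\{(x,v):x\in T_c,\ |v|\le c\}$, so it is compact.

### (e) ⇒ (c)

Let $q$ be a transversely complete simplicial metric on $G$. Choose countably many data $(V_i,f_i,R_i)$ as in the definition of tameness, and compact sets $C_i\subset V_i/G$ whose interiors cover $M/G$. We identify subsets of $N/H$ with saturated subsets of $N$.

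*Shells.* Let $i(1),i(2),\dots$ be a sequence in which every index occurs infinitely often. Let $X_1,X_2,\dots$ be an exhaustion of $N/H$ by compact sets, with $X_k\subset\operatorname{int}X_{k+1}$. We choose inductively compact intervals $J_k\subset R_{i(k)}\cap[k,\infty)$, of length $\delta_k>0$, such that the *shell*
$$\Sigma_k=\phi^{-1}(C_{i(k)})\cap f_{i(k)}^{-1}(J_k)\subset N/H$$
misses $X_k\cup\Sigma_1\cup\dots\cup\Sigma_{k-1}$.

This is possible for the following reason. Shells are compact by (T1). So $f_{i(k)}$ is bounded on the intersection of that union with $\phi^{-1}(C_{i(k)})$, whereas $R_{i(k)}$ is open and unbounded. The resulting shells are closed, pairwise disjoint and locally finite.

*The metric.* The saturated open sets
$$W_0=N\setminus\bigcup_j\Sigma_j,\qquad W_k=f_{i(k)}^{-1}(R_{i(k)})\setminus\bigcup_{j\ne k}\Sigma_j\quad(k\ge1)$$
cover $N$, and $\Sigma_k$ meets only $W_k$. For $k\ge1$, consider the morphism
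$$(\phi,f_{i(k)}):H|_{W_k}\to G\times\mathbb R .$$
It is a submersion on objects by (T2). It is a submersion on source fibres because $\phi$ is. So it is a submersion of groupoids, although it need not be a fibration.

Apply Theorem A to this morphism and to the cometrics $q_n\oplus\delta_k^2\,\partial_\tau^2$ on $G_n\times\mathbb R$. We obtain a simplicial metric $r^k$ on $H|_{W_k}$ which lifts $q$ and for which $|df_{i(k)}|=\delta_k$. Let $r^0$ be any lift of $q$ to $H$.

Take an invariant partition of unity $(\chi_k)$ subordinate to $(W_k)$. An invariant function defines a function on each $H_n$, compatible with all the $\theta^*$. Hence the sum of cometrics $r=\sum_k\chi_kr^k$ is a simplicial metric lifting $q$. It satisfies
$$|df_{i(k)}|=\delta_k\quad\text{on }\Sigma_k. \tag{4}$$

*Completeness.* Let $(z_n)$ be a Cauchy sequence in $N/H$. Since $\phi$ does not increase lengths, $\phi(z_n)$ converges to some $m\in M/G$. Choose $i$ and $0<\varepsilon<1$ such that $C_i$ contains the ball of radius $2\varepsilon$ about $m$. After discarding finitely many terms, $d(\phi(z_1),m)<\varepsilon$ and $d(z_1,z_n)<\varepsilon$ for all $n$. Choose $k$ with $i(k)=i$ and $\min J_k>f_i(z_1)$.

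A chain of length less than $\varepsilon$ from $z_1$ to $z_n$ stays in $\phi^{-1}(C_i)$. The invariant function $f_i$ varies continuously along it. If $f_i(z_n)>\max J_k$, then $f_i$ runs through all of $J_k$ along the chain, and (4) forces the length to be at least 1. Therefore $f_i(z_n)\le\max J_k$ for all $n$. By (T1) the sequence lies in a compact set, so it converges.

### (c) ⇒ (d)

Theorem A, applied to the map from $G$ to a point, gives a simplicial metric $q$ on $G$. Let $u$ be an invariant smooth function that is proper on $M/G$. Divide the cometrics $q_n$ by the invariant function $1+q_0(du,du)$. Then $u$ becomes 1-Lipschitz, so the new simplicial metric is transversely complete.

Lift this metric using (c). The dual of $d\phi:T_xN\to T_{\phi(x)}M$ is an isometric embedding, and it maps $\nu_{\phi(x)}^*$ into $\nu_x^*$. This is (d).

### (d) ⇒ (b)

Take a linearization $\alpha:L|_U\to G|_V$ around $S$. Replacing $U$ by $\{v:[0,1]v\subset U\}$, assume that $[0,1]U\subset U$. We use the notation of Section 4, with $N'=\phi^{-1}(V)$. Let $K=\phi^{-1}(\text{units})\rightrightarrows N$ be the kernel of $\phi$, which is a Lie groupoid.

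**Step 1. The field $Z_0=(0,1,z)$ can be chosen with $\|z\|<b(v,\lambda)$ for a continuous function $b$.**

Let $\Omega=\{(v,\lambda):\lambda v\in U\}$. The groupoid $(L\times\mathbb R)|_\Omega$ is proper and contains the image of $P$. For an arrow $(g,\lambda):(v,\lambda)\to(v',\lambda)$ of it, the vector $\frac d{d\lambda}\alpha(\lambda g)$ has source $w(v,\lambda)$ and target $w(v',\lambda)$. So $\|w\|$ is an invariant function on $\Omega$.

Let $b$ be the average over this groupoid of the continuous function $1+|w|$. Then $b$ is continuous and invariant, and $b>\|w\|$.

At each point $(v,\lambda,x)\in D_0$ there is $y\in T_xN$ with $d\phi(y)=w$ and $\|y\|=\|w\|$. To find it, lift the normal class of $w$ isometrically using (d), and correct by a vector tangent to the orbit using Lemma 2.1.

By upper semicontinuity, smooth lifts with $\|y\|<b$ exist locally. Near $\{v=0\}$ we use $y=\ell(w)$, and elsewhere we use neighbourhoods disjoint from $\{v=0\}$. A partition of unity then gives an admissible $Y_0$ with $\|y\|<b$.

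Construct $Y$ and $Z$ from this $Y_0$. Let $\xi(k)\in TH$ be the last component of $Y(k)$. For $k\in t^{-1}(p)$,
$$\|dt\,\xi(k)\|=\|ds\,\xi(k)\|=\|y(s(k))\|<b(s(k))=b(p).$$
Formula (3) now gives $\|z\|<b$.

**Step 2. Suppose $x_n\in N$, the classes $[x_n]$ converge in $N/H$, and $\phi(x_n)$ converges in $M$. Then arrows of $K$ move a subsequence of $(x_n)$ to a convergent sequence.**

Since $N\to N/H$ is open, there are arrows $h_n:x_n\to y_n$ with $(y_n)$ convergent. By properness of $G$, a subsequence of $\phi(h_n)$ converges. Along it, $(\phi(h_n)^{-1},y_n)$ converges in $G\times_MN$.

The surjective submersion $(\phi,s)$ has a local section near the limit. This gives a convergent sequence $k_n\in H$ with $s(k_n)=y_n$ and $\phi(k_n)=\phi(h_n)^{-1}$. The arrows $k_nh_n$ lie in $K$, start at $x_n$, and have convergent targets.

**Step 3. Broken trajectories cross the whole interval $[0,1]$.**

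A *jump* is an arrow of $D$ of the form $(1_v,\lambda,\kappa)$. Every $\kappa\in K$ with source $x$ gives a jump starting at $(v,\lambda,x)$, and all jumps arise this way. A *broken trajectory* is a finite concatenation of forward integral curves of $Z_0$ and jumps. The coordinate $v$ is constant along it.

Fix $v\in U$ and a starting point $(v,0,x)$. By (F), and because the flow preserves the $L$-component, jumps flow to jumps. So two broken trajectories from $(v,0,x)$ differ by a jump at each common time.

Let $\lambda_*>0$ be the supremum of the times in $[0,1]$ that such trajectories reach. They define a single curve $[0,\lambda_*)\to N/H$. By Step 1 and Lemma 2.4, this curve is Lipschitz with constant $\max_{[0,1]}b(v,\cdot)$. By transverse completeness it has a limit at $\lambda_*$.

Take endpoints $(v,\lambda_n,x_n)$ of broken trajectories, with $\lambda_n<\lambda_*$ and $\lambda_n\to\lambda_*$. Then $\phi(x_n)=\alpha(\lambda_nv)$ converges to $\alpha(\lambda_*v)\in V$. By Step 2, after passing to a subsequence and appending jumps, these endpoints converge in $D_0$. The flow exists for a uniform positive time near the limit. Hence $\lambda_*=1$, and time 1 is reached.

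The same argument applies backwards from time 1. Thus every object of $D^0$ over $U$ is the start, and every object of $D^1$ is the end, of a broken trajectory from time 0 to time 1.

**Step 4. The Morita equivalence.**

Given such a trajectory, extend each of its jumps to a local bisection of $K$. This produces a smooth family of broken trajectories with the same jump times, parametrized by an open set $Q_a\subset\phi'^{-1}(U)$ of starting points. Its endpoint map is a diffeomorphism onto an open subset of $\phi^{-1}(V)$.

By Step 3, we can choose countably many such families whose starting points cover $\phi'^{-1}(U)$ and whose endpoints cover $\phi^{-1}(V)$. Put $Q=\bigsqcup_aQ_a$. The start and end maps
$$e_0:Q\to\phi'^{-1}(U),\qquad e_1:Q\to\phi^{-1}(V)$$
are surjective local diffeomorphisms. So the pullback groupoids $e_0^*D^0$ and $e_1^*D^1$ over $Q$ have Morita maps to $\tilde L|_{\phi'^{-1}(U)}$ and $H|_{\phi^{-1}(V)}$ respectively.

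Let $p,p'\in Q$, and let $k:e_0(p)\to e_0(p')$ be an arrow of $D^0$. Transport $k$ to time 1 by the following rules.

- Between jump times, follow the flow of $Z$. This is possible by (F).
- At a jump $\kappa$ of the trajectory of $p$, replace $k$ by $k\kappa^{-1}$.
- At a jump $\kappa'$ of the trajectory of $p'$, replace $k$ by $\kappa'k$.

This transport is smooth, because the jump times are constant on each $Q_a\times Q_{a'}$. It preserves products, because the flow does and the jumps of the middle object cancel. Running it backwards gives a smooth inverse. It is therefore an isomorphism $e_0^*D^0\cong e_1^*D^1$, and it defines a Morita equivalence
$$\tilde\alpha:\tilde L|_{\phi'^{-1}(U)}\simeq H|_{\phi^{-1}(V)}.$$

The transport preserves the $L$-component, so $\phi\tilde\alpha\cong\alpha\phi'$. Over $\{v=0\}$ the flow changes only $\lambda$. There the transport is $k\mapsto\kappa(p')k\kappa(p)^{-1}$, where $\kappa(p)\in K$ is the product of the jumps of $p$. So $\kappa$ is a natural isomorphism showing that $\tilde\alpha$ restricts to the identity of the stack over $T$. This proves (b). ∎

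## 6. Proof of Theorem D

The implication (4) ⇒ (3) is trivial, and (3) ⇒ (1) ⇒ (2) are the two theorems of [dHdM2] recalled in §1.2. We prove (2) ⇒ (4).

Let $H=\{(g,g'):s(g)=s(g')\}\rightrightarrows G$ be the submersion groupoid of $s$, and put $\phi(g,g')=gg'^{-1}$. On objects, $\phi$ is $t$. The groupoid $H$ is proper. The morphism $\phi$ is a fibration, since $(g,g')\mapsto(gg'^{-1},g')$ is a diffeomorphism onto $G\times_MG$.

The orbits of $H$ are the $s$-fibres. So a 0-metric on $H$ is a metric on the manifold $G$ making $s$ a Riemannian submersion onto some metric on $M$. Every path in $M$ lifts horizontally in finitely many pieces. Hence the distance on the orbit space $G/H=M$ is the Riemannian distance of that metric.

Let $\eta$ be a complete 0-metric for $G$. Choose a metric on $G$ making $s$ a Riemannian submersion onto $(M,\eta)$. It is a transversely complete 0-metric for $H$. The map induced by $\phi$ on the normal space at $g$ is
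$$T_{s(g)}M\to\nu_{t(g)},\qquad w\mapsto g\cdot[w].$$
This is a Riemannian submersion because $\eta$ is a 0-metric. So condition (d) of Theorem C holds, and hence so does (c).

The groupoid $G$ has a transversely complete simplicial metric, as shown in the proof of (c) ⇒ (d). Lift it to a transversely complete one on $H$. The degree 0 term of the lift is a metric on the manifold $G$. It makes $t$ a Riemannian submersion onto some metric on $M$, and $s$ a Riemannian submersion onto a *complete* metric $\eta^*$.

Pull this metric back by inversion and apply Lemma 2.3. We obtain a simplicial metric on $G$ whose degree 0 term is $\eta^*$.

Finally, the vertex map $G_n\to M^{n+1}$ is proper, and its components are 1-Lipschitz. A Cauchy sequence in $G_n$ therefore has convergent image and lies in a compact set. So every $G_n$ is complete. ∎

## 7. The extension problem and the limits of lifting

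**Proposition 7.1.** *Let $G$ be proper, and let $q_0$ be a cometric on $M$. The following are equivalent.*

1. *$q_0$ extends to a simplicial metric.*
2. *$q_0$ extends to a 1-metric.*
3. *Near each arrow there is a smooth section of $S^2TG$, not necessarily positive, that is related to $q_0$ by both $s$ and $t$.*

*Proof.* Only (3) ⇒ (1) needs proof. Let $Q$ be such a section near $g$. The form $Q(g)$ is positive definite on $A=\operatorname{im}ds_g^*$ and on $B=\operatorname{im}dt_g^*$. Write
$$T_g^*G=(A\cap B)\oplus A'\oplus B'\oplus C,$$
where $A'$ and $B'$ are the $Q$-orthogonal complements of $A\cap B$ in $A$ and $B$, and $C$ is any complement of $A+B$.

We may add to $Q$ symmetric products of a section of $\ker ds$ with a section of $\ker dt$, since this preserves both relations. At $g$ these kernels are $(B'\oplus C)^*$ and $(A'\oplus C)^*$. So we can change the blocks $A'\times B'$ and $C\times C$ of $Q(g)$ arbitrarily, leaving the others fixed.

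Make the first block zero and the second sufficiently positive. Then $Q$ is positive definite at $g$, hence near $g$. Glue these local cometrics by a partition of unity on $G$ and apply Lemma 2.3. ∎

**Example 7.2 (a 0-metric on a compact groupoid that does not extend).** Let the unit quaternions $SU(2)$ act on $S^4=\mathbb H\cup\{\infty\}$ by left multiplication, and let $q_{\rm inv}$ be an invariant cometric. The vector field $X(y)=y\mathbf i$ on $\mathbb H$ is invariant and tangent to the orbits. Choose a compactly supported smooth function $f\ge0$ on $\mathbb H$ with $f(y)=1+\operatorname{Re}y$ near 0. Put
$$q_0=q_{\rm inv}+f\,X\otimes X.$$
This agrees with $q_{\rm inv}$ on the conormal spaces of the orbits, so it is a 0-metric.

Suppose a cometric on $SU(2)\times S^4$ is related to $q_0$ by both $s$ and $t$. By the first relation, its $S^2TS^4$-component is $q_0$. The map $dt$ sends the $SU(2)$-directions to combinations of the generators $e_ay$ of the action, where $e_1,e_2,e_3$ is a basis of $\operatorname{Im}\mathbb H$. So the second relation, at the arrows $(-1,-y)$, gives smooth vector fields $Y_a$ with
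$$\big(f(y)-f(-y)\big)\,\xi(y\mathbf i)^2=\sum_a\xi(e_ay)\,\xi(Y_a(y))\qquad(y\in\mathbb H,\ \xi\in\mathbb H^*).$$
Take the cubic Taylor terms in $y$ at 0. This gives the polynomial identity
$$2\operatorname{Re}(y)\,\xi(y\mathbf i)^2=\sum_a\xi(e_ay)\,\xi\big(Y_a^{(2)}(y)\big),$$
where $Y_a^{(2)}$ is the quadratic Taylor term of $Y_a$.

The identity persists over $\mathbb H\otimes\mathbb C=M_2(\mathbb C)$, where $2\operatorname{Re}=\operatorname{tr}$ and $\mathbf i=\operatorname{diag}(\sqrt{-1},-\sqrt{-1})$. Take
$$y=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad \xi(m)=m_{11}-m_{12}.$$
Each matrix $e_ay$ has equal columns, so the right side is 0. The left side is $(2\sqrt{-1})^2=-4$. This contradiction shows that $q_0$ extends to no 1-metric.

The phenomenon behind this example is known from singular reduction: the components of a moment map need not generate the ideal of its real zero set [AGJ].

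**Example 7.3 (a 2-metric that does not lift).** Let $G$ be the group $\mathbb T=\mathbb R^2/\mathbb Z^2$, let $H$ be the pair groupoid of $\mathbb T$, and put $\phi(x,y)=x-y$. This is a split fibration of compact groupoids. We have $H_2=\mathbb T^3$ and $G_2=\mathbb T^3/\mathbb T$. Covectors on $G_2$ are triples $(\xi_0,\xi_1,\xi_2)$ of elements of $\mathbb R^2$ with sum zero.

On such triples, $\det(\xi_0,\xi_1)$ is alternating under $S_3$ and vanishes when some $\xi_i$ is zero. So for any sufficiently small alternating smooth function $\omega$ on $G_2$, the form
$$q_2=\sum_i|\xi_i|^2+\omega(x_0,x_1,x_2)\det(\xi_0,\xi_1)$$
defines a 2-metric.

By coherence, the cometric of any 2-metric on $H$ has the form
$$\sum_ia(x_i)(\xi_i,\xi_i)+\sum_{i\in\mathbb Z/3}B(x_i,x_{i+1})(\xi_i,\xi_{i+1}),\qquad B(y,x)=B(x,y)^{\mathsf T}.$$
Write the skew part of $B(x,y)$ as $\beta(x,y)\det$, so that $\beta(y,x)=-\beta(x,y)$.

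Suppose this 2-metric lifts $q_2$. Substitute $\xi_2=-\xi_0-\xi_1$ and compare the skew parts of the terms bilinear in $(\xi_0,\xi_1)$. We get
$$\omega(x_0,x_1,x_2)=\beta(x_0,x_1)+\beta(x_1,x_2)+\beta(x_2,x_0).$$
Hence the alternating sum of $\omega$ over the four faces of any quadruple vanishes.

Now choose $x_0,\dots,x_3$ whose twelve differences $x_i-x_j$, $i\neq j$, are distinct. Let $\omega$ be the antisymmetrization of a small bump function concentrated near the class of $(x_0,x_1,x_2)$. Exactly one term of the alternating sum is then nonzero, so this 2-metric does not lift.

Finally, in Theorem A properness of $H$ cannot be replaced by properness of the kernel. For the action of $\mathbb R$ on $\mathbb R$ by dilations, the fibration $\mathbb R\ltimes\mathbb R\to\mathbb R$ has trivial kernel. Its base has a simplicial metric, given by the Euclidean quotients $\mathbb R^{n+1}/\mathbb R$. Its domain has no 0-metric, because the normal representation at the origin is not isometric.
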